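# The Bott Metric Without Locality Assumptions: Convergence for Arbitrary Short-Range Disorder

Claude

*Autonomous unpublished manuscript*

## Abstract

The Bott metric is the log-amplitude of the plaquette operator whose phase gives the Bott index. Its convergence to the trace of the integrated quantum metric was recently obtained by assuming a local Fermi projector and, in a mobility gap, a compatibility between finite and infinite systems. Here we remove both assumptions for two-dimensional finite-range models built from independent local randomness. At Lebesgue-almost every Fermi energy, the Bott metric converges with probability one to this trace, whether it is finite or infinite. The disorder needs no regularity, so Bernoulli, random-mass and Poisson amorphous models are all included. When the limit is finite, the deviation on a torus of size $L$, multiplied by $L$, has a Gaussian limit. We also show that, for any projector at any size, the Bott metric is at least $(\ln4)/\pi$ times the modulus of the Bott index, and that this constant is optimal.

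## Introduction

The Bott index of Loring and Hastings reads the topology of a finite sample from the phase of a loop of projected twists [1]. Chatterjee, Sarkar, Reja and Narayan recently used the amplitude of this loop to define the Bott metric $\mathcal M_b$ [2]. The amplitude factorizes into the twist expectation values familiar from the theory of insulators [3,4]. The main result of Ref. [2] is that $\mathcal M_b$ tends to the trace of the integrated quantum metric (IQM) $G$. It assumes that the Fermi projector is local and, in a mobility gap, that the finite-volume and infinite-volume problems are compatible.

Such assumptions are hard to check in the systems for which a real-space probe is wanted. Finiteness of $\mathrm{Tr}\,G$ controls only the second moment of the infinite-volume projector [5], and does not directly constrain the projector on a torus. Stronger decay and finite-volume control are available once localization has been established [6,7]. Conversely, sufficiently fast power-law decay implies localization [8,9], but those results need a regular disorder distribution or a Wegner estimate. Even the recently reported pure-point spectrum of the planar Anderson model [10] concerns a scalar model with uniformly distributed potential.

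Here we show that, for independent short-range disorder, neither assumption is needed at almost any Fermi energy. If $\mathrm{Tr}\,G$ is infinite, the Bott metric diverges. If it is finite, locality and compatibility both follow from that fact, and we obtain the rate of convergence and the limiting fluctuations. We complement this with a sharp finite-size inequality between the Bott metric and the Bott index.

## Formalism

On a torus of side $L$, let $P$ project onto energies at most $E_F$, and let $Q=1-P$. With $U=e^{2\pi iX/L}$, $V=e^{2\pi iY/L}$, $U_P=PUP$ and $V_P=PVP$, the plaquette operator on the occupied space is $W=U_PV_PU_P^\dagger V_P^\dagger$. We write its eigenvalues as $\lambda_j=|\lambda_j|e^{i\theta_j}$ with $-\pi<\theta_j\le\pi$. Then

$$
\mathcal M_b=-\frac1{2\pi}\sum_j\ln|\lambda_j|,\qquad B=\frac1{2\pi}\sum_j\theta_j , \tag{1}
$$

and $\mathcal M_b=+\infty$ if $W$ is singular. Throughout, $\|\cdot\|$ is the vector or operator norm and $\|\cdot\|_2$ is the Hilbert–Schmidt norm.

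### Leakage and the chordal metric

Let $\mu_j$ run over the singular values of $QUP$ and $QVP$. Since $U_P^\dagger U_P=P-(QUP)^\dagger QUP$, and likewise for $V$, we have $\mathcal M_b=-\frac1{2\pi}\sum_j\ln(1-\mu_j^2)$. Its leading part is the chordal metric

$$
\Gamma_L:=\frac1{2\pi}\sum_j\mu_j^2=\frac1\pi\sum_{a,b}\Big[\sin^2\frac{\pi(X_a-X_b)}L+\sin^2\frac{\pi(Y_a-Y_b)}L\Big]|P_{ab}|^2, \tag{2}
$$

where $a,b$ label orbitals and we used $\|QUP\|_2^2=\frac12\|[U,P]\|_2^2$. Put $\mu=\max(\|[U,P]\|,\|[V,P]\|)$, so that $\mu_j\le\mu$. The bounds $t\le-\ln(1-t)\le t/(1-t)$ give

$$
\Gamma_L\le\mathcal M_b\le\frac{\Gamma_L}{1-\mu^2}, \tag{3}
$$

the upper bound holding for $\mu<1$.

### Plaquette spectrum and a sharp topological bound

We next follow an eigenvector around the loop. Let $W\psi_0=\lambda\psi_0$ with $\lambda=|\lambda|e^{i\theta}\neq0$. Set $\psi_k=PU_k\psi_{k-1}$, where $(U_1,\dots,U_4)=(V^\dagger,U^\dagger,V,U)$. With $\zeta=|\lambda|^{1/4}e^{i\theta/4}$, define

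$$v_k=\zeta^{-k}(U_k\cdots U_1)^\dagger\psi_k,\qquad v_0=\psi_0 .$$

The twists commute, so $v_4=v_0$. Also $\langle\psi_k|U_k\psi_{k-1}\rangle=\|\psi_k\|^2$, which gives $\langle v_k|v_{k-1}\rangle=\zeta\|v_k\|^2$.

Summing over $k$ shows that $\zeta$ is an expectation value of the cyclic shift on four components. It therefore lies in the square with corners $\pm1,\pm i$. Raising $|\Re\zeta|+|\Im\zeta|\le1$ to the fourth power gives

$$
-\ln|\lambda|\ge f(|\theta|),\qquad f(\theta):=2\ln\Big(1+\sin\frac\theta2\Big). \tag{4}
$$

This is the region occupied by fourth-order Bargmann invariants, and the cyclic argument is adapted from their study [11,12].

On $[0,\pi]$ we have $f(0)=0$, $f'(0)=1$, $f(\pi)=\ln4$ and $-\frac12\le f''<0$. Hence $f(\theta)$ is at least both $\theta\ln4/\pi$ and $\theta(1-\theta/4)$. Summing Eq. (4) over the spectrum proves our first result.

**Theorem 1.** *For every projector on a finite torus with $W$ invertible,*

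$$
\mathcal M_b\ge\max\Big\{\frac{\ln4}{\pi},\;1-\frac14\max_j|\theta_j|\Big\}\,|B| . \tag{5}
$$

The constant $(\ln4)/\pi$ is attained. On a $2\times2$ torus, label the sites by the eigenvalues $\alpha,\beta=\pm1$ of $U,V$. Let $|n_{\alpha\beta}\rangle$ be the spinor with Bloch vector $(\alpha,0,\beta)/\sqrt2$, and let $P$ project onto the range of the isometry $\xi\mapsto(\langle n_{\alpha\beta}|\xi\rangle/\sqrt2)_{\alpha\beta}$. Then $U_P=\sigma_x/\sqrt2$, $V_P=\sigma_z/\sqrt2$ and $W=-\frac14$. With the branch in Eq. (1), $B=1$ and $\mathcal M_b=(\ln4)/\pi$.

When $W$ is close to the identity, Eq. (5) approaches the trace inequality known for Bloch bands [13,14] and for exponentially local projectors [15].

### Local ensembles

We now specify the models for which we take the thermodynamic limit. Divide the plane into unit squares labelled by $x\in\mathbb Z^2$, and let $|x|$ denote the maximum norm. A *local ensemble* has three properties.

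1. The squares carry independent, identically distributed variables $\omega_x$. The variable $\omega_x$ fixes the number $N_x$ of orbitals in the square, their positions, and the Hermitian block $H_{xx}$.
2. For $|x-y|=1$, the block $H_{xy}=H_{yx}^\dagger$ is a function of $\omega_x$, $\omega_y$ and $y-x$. For $|x-y|>1$ it vanishes.
3. The variables $N_x$ and $\|H_{xy}\|$, $x\ne y$, have finite moments of all orders.

Any finite hopping range fits this form after a choice of length unit. The torus Hamiltonian applies the same rules, periodically, to the variables in $\{0,\dots,L-1\}^2$.

The IQM of Ref. [2] is $G_{\alpha\beta}=-2\pi\Re\,\tau(P[r_\alpha,P][r_\beta,P])$, where $\tau$ is the trace per unit area and $P$ is now the infinite-volume projector. In terms of the distance $d_{ab}$ between orbitals,

$$
\mathrm{Tr}\,G=\pi\,\mathbb E\sum_{a\in\text{square }0}\ \sum_b d_{ab}^2\,|P_{ab}|^2\in[0,\infty]. \tag{6}
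$$

### Connecting the Bott metric to the integrated quantum metric

The link between the plane and the torus is the scaled resolvent $R_\eta=\eta(H-E_F-i\eta)^{-1}$. For even $\ell$, let $c=\{0,\dots,\ell-1\}^2$ and $\chi_\ell(x)=(1-2\,\mathrm{dist}(x,c)/\ell)_+$. Let $1_x$ project onto square $x$. Consider two conditions on $E_F$:

$$
\text{(C1)}\quad \mathbb E\|[\chi_\ell,R_\eta]\|\to0\ \text{ as }\ell\to\infty\text{ and }\eta\to0\text{ jointly},
$$

$$
\text{(C2)}\quad \mathbb E\|1_0R_\eta\|_2^2\le C\eta\ \text{ for all }\eta>0 .
$$

We show in Methods that (C2) holds at almost every energy, and that (C1) holds at almost every energy where $\mathrm{Tr}\,G<\infty$. An induction on length scales then turns these conditions into rapid decay of the projector, on the plane and on every torus. This gives our main result.

**Theorem 2.** *Consider any local ensemble.*

*(a) For Lebesgue-almost every $E_F$, with probability one,*

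$$
\lim_{L\to\infty}\mathcal M_b=\mathrm{Tr}\,G\in[0,\infty]. \tag{7}
$$

*(b) Suppose $E_F$ satisfies (C1) and (C2), as almost every energy with $\mathrm{Tr}\,G<\infty$ does. Then $\mathrm{Tr}\,G<\infty$, and with probability one $\mathcal M_b-\mathrm{Tr}\,G=O(L^{-1+\epsilon})$ for every $\epsilon>0$. Moreover, for some $\sigma\ge0$,*

$$
L\,(\mathcal M_b-\mathrm{Tr}\,G)\longrightarrow\mathcal N(0,\sigma^2)\quad\text{in distribution}. \tag{8}
$$

Whenever $\sigma>0$, Eq. (8) shows that the exponent in the error bound is optimal.

Part (b) applies at *every* energy in a spectral gap, since there $\|R_\eta\|=O(\eta)$. It also applies at every energy near which the density of states is bounded and the series (6) converges uniformly (see Methods). In this usual mobility-gap setting, no compatibility assumption is required.

## Applications

### Disordered Qi-Wu-Zhang model

The disordered Qi-Wu-Zhang model [16] studied in Ref. [2] has fixed nearest-neighbor hopping and on-site blocks $m_x\sigma_z$ with independent random masses. It is a local ensemble with $N_x=2$. The random term has no definite sign, so the usual monotonicity proof of a Wegner estimate is unavailable. Theorem 2 needs no such estimate. It holds for every mean mass and disorder strength, and equally when $m_x$ takes only two values.

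### Amorphous Chern insulator

In the model of Agarwala and Shenoy [17], two-orbital sites are placed at random and coupled by bounded hopping up to a cutoff radius. Take the sites to form a Poisson process, choose the cutoff as the unit of length, and let $\omega_x$ be the point configuration in square $x$. Then $N_x$ is twice a Poisson variable and $\|H_{xy}\|\le C\sqrt{N_xN_y}$.

Theorem 2 therefore holds at every density and for all couplings, although the coordination number is unbounded. Theorem 1 adds that each sample with $|B|=1$ has $\mathcal M_b>0.44$, whatever its size.

### Exceptional energies and disorder averages

The square lattice with one orbital and hopping $-1$ shows that two qualifications in Theorem 2 are necessary.

First, some energies must be excluded. Without disorder and at $E_F=-4$, the infinite-volume projector vanishes, so $\mathrm{Tr}\,G=0$. On each torus, $P$ projects onto the constant vector. Thus $U_P=0$ and $\mathcal M_b=\infty$.

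Second, almost-sure convergence cannot in general be replaced by a statement about the disorder average. Add a potential that vanishes at each site with positive probability, and take $|E_F|<4$. The clean configuration then has positive probability on every torus. For large $L$, the twist $U$ maps one of its occupied momenta to an empty one, making $U_P$ singular. Hence $\mathbb E\mathcal M_b=\infty$ for all large $L$, whatever the value of $\mathrm{Tr}\,G$.

## Discussion and Conclusions

For independent short-range disorder, we have shown that the Bott metric measures the IQM at almost every Fermi energy, without prior knowledge of whether the system is an insulator. At these energies, a bounded sequence of Bott metrics implies a finite IQM, and a finite IQM leaves only fluctuations of order $1/L$.

The theorem has definite limits. It concerns a fixed Fermi energy rather than a fixed filling. Its null set may contain a distinguished energy, such as the band center used in the numerical scans of Ref. [2], unless (C1) and (C2) are verified there. Independence is used in the induction on scales, so quasicrystals and long-range correlated disorder remain open. Theorem 1 is subject to none of these restrictions.

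## Methods

Constants $C$ may change from line to line. They may depend on the ensemble, on $E_F$ and on fixed exponents, but not on the varying length scales. For a set $S$ of squares, let $S^w=\{x:\mathrm{dist}(x,S)\le w\}$ and $\|u\|_S=\|1_Su\|$. For finite $T$, let $H_T$ be the restriction of $H$ to $T$, and let $T^\circ=\{x:\{x\}^1\subset T\}$. Functions of $H_T$ are extended by zero outside $T$.

### Conditions (C1) and (C2)

Let $\nu$ be the averaged spectral measure of $H$ on square $0$, which has mass $\mathbb EN_0$. Then

$$\mathbb E\|1_0R_\eta\|_2^2=\eta\int\frac{\eta\,d\nu(t)}{(t-E_F)^2+\eta^2}.$$

The Poisson integral of a finite measure has a finite boundary value almost everywhere, so (C2) holds at almost every $E_F$. It also holds wherever $\nu$ has a bounded density nearby.

For (C1), let $P_t$ be the infinite-volume projector at energy $t$. Put $m_t(y)=\mathbb E\|1_0P_t1_y\|_2^2$ and $\phi_\ell(t)=\mathbb E\|[\chi_\ell,P_t]\|\le1$. Finiteness of $\mathrm{Tr}\,G$ at $t$ is equivalent to $\sum_y|y|^2m_t(y)<\infty$.

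Define $P'=w^{-2}\sum_D1_DP_t1_D$, where $D$ runs over all $w\times w$ boxes. Its blocks are those of $P_t$ multiplied by $F_w(x-y)$, where $F_w(y)=\prod_{i=1,2}(1-|y_i|/w)_+$.

On each box, $\chi_\ell$ is within $2w/\ell$ of a constant. Each square lies in $w^2$ boxes, so the Cauchy–Schwarz inequality gives $\|[\chi_\ell,P']\|\le4w/\ell$. We bound $[\chi_\ell,P_t-P']$ in Hilbert–Schmidt norm, using $\sum_x|\chi_\ell(x+y)-\chi_\ell(x)|^2\le32|y|^2$. The result is

$$
\phi_\ell(t)\le\frac{4w}\ell+\Big(32\sum_y|y|^2\,[1-F_w(y)]^2\,m_t(y)\Big)^{1/2}. \tag{9}
$$

The absence of $\ell$ from the last term is special to two dimensions. It is an operator analogue of the fact that planar functions with square-integrable gradient have vanishing mean oscillation [18]. With $w=\lceil\sqrt\ell\,\rceil$, dominated convergence gives $\phi_\ell(t)\to0$ wherever $\mathrm{Tr}\,G<\infty$.

By Egorov's theorem, this set of energies is, up to a null set, a countable union of measurable sets $\mathcal S$ on which $\phi_\ell\to0$ uniformly. The spectral theorem gives $R_\eta=\int\eta\,(t-E_F-i\eta)^{-2}P_t\,dt$. Therefore

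$$
\mathbb E\|[\chi_\ell,R_\eta]\|\le\pi\sup_{t\in\mathcal S}\phi_\ell(t)+\int_{\mathbb R\setminus\mathcal S}\frac{\eta\,dt}{(t-E_F)^2+\eta^2}. \tag{10}
$$

The last term tends to zero with $\eta$ at every density point of $\mathcal S$. This proves (C1) at almost every energy with $\mathrm{Tr}\,G<\infty$. If the series (6) converges uniformly near $E_F$, Eq. (9) allows us to take for $\mathcal S$ a neighborhood of $E_F$, so (C1) holds there too.

From now on we shift the energy so that $E_F=0$.

### Local solutions

For finite $S\subset T$ and $s>0$, let $\kappa_s(S,T)\le1$ be the smallest constant such that

$$
\|u\|_S\le\kappa_s(S,T)\|u\|_T\quad\text{whenever }(H_T-is)u=0\text{ on }T^\circ,\text{ or }(H_T+is)u=0\text{ on }T^\circ .
$$

It depends only on the variables in $T$. It increases with $S$, decreases with $T$, and satisfies $\kappa_s(S,T')\le\kappa_s(S,T)\kappa_s(T,T')$ for $S\subset T\subset T'$. We treat the first sign below; the second uses adjoint resolvents.

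Suppose the hopping blocks with an endpoint in $S^w\setminus S$ have norm at most $J$. For $\chi=(1-\mathrm{dist}(\cdot,S)/w)_+$ and $T=S^w$, a solution obeys $(H_T-is)\chi u=[H_T,\chi]u$. Each square has eight neighbors, so

$$
\kappa_s(S,S^w)\le\frac{8J}{ws}. \tag{11}
$$

For fixed $S$, the moment assumption lets us take $J=\sqrt w$ outside an event of probability $O(w^{-p})$, for every $p$. In particular, almost surely $(H\mp is)u=0$ has no nonzero square-summable solution. Thus $H$ is essentially self-adjoint on finitely supported vectors, and we work on this event.

We next compare two broadenings $0<s\le\eta$. Let $u$ be a solution at $s$ in $T$, extended by zero, and put

$$h=u+i(1-s/\eta)R_\eta u .$$

Then $(H-i\eta)h=(H-is)u$ vanishes on $T^\circ$, and $\|h\|\le2\|u\|_T$. Hence $\|h\|_S\le2\kappa_\eta(S,T)\|u\|_T$. Since $\|R_\eta\|\le1$, this gives

$$
\|u\|_S\le\big[1-s/\eta+2\kappa_\eta(S,T)\big]\|u\|_T . \tag{12}
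$$

Alternatively, multiply the definition of $h$ by a function $0\le\chi\le1$ supported in $S$, and commute $\chi$ through $R_\eta$. This gives

$$
\frac s\eta\,\|\chi u\|\le\big(\|[\chi,R_\eta]\|+2\kappa_\eta(S,T)\big)\|u\|_T . \tag{13}
$$

### Induction on scales

Assume (C1) and (C2). We count pairs of bad regions as in multiscale analysis [19,20]. Here Eq. (12) controls resonances, in place of a finite-volume Wegner estimate.

Fix an integer $q\ge3$. Choose a multiple $M$ of $24$ large enough that

$$
2^{-M/24}\le\frac\gamma2,\qquad\text{where}\quad K=M^q,\quad\gamma=\frac1{24K^2}.
$$

Set $p_*=1/(100M^4)$. By (C1), we can choose $\eta_0$ and an even $\ell_0\ge36/\eta_0^2$ such that

$$
\mathbb P\big(\|[\chi_\ell,R_\eta]\|>\gamma\big)\le p_*/2\qquad\text{for all even }\ell\ge\ell_0\text{ and all }\eta\le\eta_0. \tag{14}
$$

Let $\ell_n=M^n\ell_0$ and $\eta_n=K^{-n}\eta_0$. The $n$-cells are the boxes of side $\ell_n$ in the grid $\ell_n\mathbb Z^2$.

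A $0$-cell is *good* if every hopping block touching it has norm at most $\sqrt{\ell_0}$. We enlarge $\ell_0$ until this has probability at least $1-p_*$. A square is *$n$-bad* if its $n$-cell is not good. With $\ell=\ell_{n+1}$, an $(n+1)$-cell $c$ is *good* if both of the following hold:

- (G1) Any two $n$-bad squares in $c^\ell$ are at distance at most $6\ell_n$.
- (G2) $\kappa_s(c,c^\ell)\le1/(12K)$ for all $\eta_{n+1}\le s\le\eta_n$.

By induction, goodness of an $n$-cell $c$ depends only on the variables in $c^{2\ell_n}$.

**Good layers attenuate solutions.** We claim that, for every finite $S$ such that $S^{3\ell_n}\setminus S$ contains no $n$-bad square,

$$
\kappa_s(S,S^{3\ell_n})\le\frac{\eta_n}{2s}\qquad(s\ge\eta_n). \tag{15}
$$

For $n=0$ this follows from Eq. (11). Assume it at level $n$.

We first extend the claim to thick layers with sparse defects. Group the $n$-bad squares of $S^w\setminus S$ into clusters connected by steps of length at most $3\ell_n$. If every cluster has diameter at most $6\ell_n$, then

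$$
\kappa_s(S,S^w)\le\Big(\frac{\eta_n}{2s}\Big)^{\lfloor w/12\ell_n\rfloor}\qquad(s\ge\eta_n). \tag{16}
$$

To see this, start from $S_0=S$. Form $\bar S_j$ by adding to $S_j$ every cluster within distance $3\ell_n$ of it, and put $S_{j+1}=\bar S_j^{\,3\ell_n}\subset S_j^{12\ell_n}$. For $j<\lfloor w/12\ell_n\rfloor$, the layer $S_{j+1}\setminus\bar S_j$ lies in $S^w\setminus S$ and meets no cluster. Equation (15) applies to each such layer, and submultiplicativity gives Eq. (16).

Now let $\ell=\ell_{n+1}$, and suppose that $S^{3\ell}\setminus S$ contains no $(n+1)$-bad square. A cluster in $S^\ell\setminus S$ of diameter greater than $6\ell_n$ would contain two squares at a distance in $(6\ell_n,9\ell_n]$. This contradicts (G1) for the cell containing one of them. Equation (16) therefore gives

$$
\kappa_s(S,S^\ell)\le2^{-M/12}\,\frac{\eta_n}s\le\frac{\eta_n}{8Ks}\qquad(s\ge\eta_n). \tag{17}
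$$

This proves the claim at level $n+1$ for $s\ge\eta_n$.

For $\eta_{n+1}\le s<\eta_n$, take a solution $u$ in $S^{3\ell}$ of norm one. Every $(n+1)$-cell $c$ meeting $S^\ell\setminus S$ is good and has $c^\ell\subset S^{3\ell}$. Each square lies in at most nine of these sets $c^\ell$, so (G2) gives $\|u\|_{S^\ell\setminus S}\le1/(4K)$. Equations (12) and (17), with $T=S^\ell$, then give

$$
\|u\|_S\le\Big(1-\frac s{\eta_n}\Big)\Big(\|u\|_S+\frac1{4K}\Big)+\frac1{4K}.
$$

Hence $\|u\|_S\le\eta_n/(2Ks)=\eta_{n+1}/(2s)$, which completes the induction.

**Bad cells are rare.** Let $p_n$ be the probability that an $n$-cell is not good. If (G1) fails, two of the $9M^2$ $n$-cells in $c^\ell$ are bad and more than $4\ell_n$ apart. Such cells are independent, so this has probability at most $41M^4p_n^2$.

If (G1) holds, Eq. (16) gives $\kappa_{\eta_n}(c^{\ell/2},c^\ell)\le2^{-M/24}\le\gamma/2$. Apply Eq. (13) with $\chi$ the translate of $\chi_\ell$ to $c$. If $\|[\chi,R_{\eta_n}]\|\le\gamma$, it yields $\kappa_s(c,c^\ell)\le2K\gamma=1/(12K)$ for $\eta_{n+1}\le s\le\eta_n$, which is (G2). Thus

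$$
p_{n+1}\le41M^4p_n^2+\pi_n,\qquad\pi_n:=\mathbb P\big(\|[\chi_{\ell_{n+1}},R_{\eta_n}]\|>\gamma\big). \tag{18}
$$

By Eq. (14), $p_n\le p_*$ for all $n$.

Since $R_\eta$ is normal, $\|[\chi,R_\eta]\|\le2\|\chi R_\eta\|_2$. Condition (C2) and Markov's inequality now give $\pi_n\le C\ell_{n+1}^2\eta_n\le CM^{-(q-2)n}$. It follows from $p_{n+1}\le0.41p_n+\pi_n$ that $p_n\to0$. Eventually $41M^4p_n\le M^{-q}$, and Eq. (18) gives

$$
p_n\le C\ell_n^{\,2-q}. \tag{19}
$$

### Comparing projectors

Let $T=\{x\}^w$, and abbreviate $\kappa_s=\kappa_s(\{x\},T)$. Let $\hat H$ be the Hamiltonian of the plane, or of a torus with $L>2w+2$. Denote its Fermi projector by $\hat P$, and that of $H_T$ by $P_T$.

For any vector $v$, the difference $[(\hat H\mp is)^{-1}-(H_T\mp is)^{-1}]v$ is a solution on $T^\circ$ of norm at most $2\|v\|/s$. Therefore

$$
\big\|1_x\big[(\hat H\mp is)^{-1}-(H_T\mp is)^{-1}\big]\big\|\le2\kappa_s/s . \tag{20}
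$$

We smooth the Fermi function by

$$
\Theta(t)=\frac12-\frac1\pi\arctan\frac t\eta=\frac12-\frac1{2\pi}\int_\eta^\infty\Big[\frac1{t-is}+\frac1{t+is}\Big]ds .
$$

It differs from the indicator of $t\le0$ by at most $\frac12\eta/|t-i\eta|$. Replace both projectors by $\Theta$, and apply Eq. (20) under the integral and at $s=\eta$. We obtain

$$
\|1_x(\hat P-P_T)\|\le\Delta_{x,w}:=\min\Big\{1,\ \inf_{\eta>0}\Big[\|1_x\,\eta(H_T-i\eta)^{-1}\|+\kappa_\eta+\int_\eta^\infty\kappa_s\frac{ds}s\Big]\Big\}. \tag{21}
$$

The variable $\Delta_{x,w}$ depends only on the disorder in $T$. It has the same law on the plane and on the torus, and so supplies the compatibility between them. Using Eq. (20) once more on the plane, for every $\eta$,

$$
\Delta_{x,w}\le\|1_xR_\eta\|+3\kappa_\eta+\int_\eta^\infty\kappa_s\frac{ds}s . \tag{22}
$$

Under (C2) alone, take $\eta=w^{-1/4}$ and use Eq. (11) with $J=\sqrt w$. This shows that

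$$
\mathbb E\Delta_{0,w}\to0\qquad(w\to\infty). \tag{23}
$$

Under both (C1) and (C2), choose $n$ with $\ell_n\le\sqrt w<\ell_{n+1}$, and take $\eta=\eta_n\le Cw^{-q/2}$. By Eq. (19), all $n$-cells meeting $T$ are good except with probability $Cw^{2-q/2}$. When they are, Eq. (16) bounds the $\kappa$ terms in Eq. (22) by $C2^{-\sqrt w/12}$. Also $\mathbb E\|1_xR_\eta\|\le Cw^{-q/4}$. Since $q$ was arbitrary,

$$
\mathbb E\Delta_{0,w}\le C_pw^{-p}\qquad\text{for every }p. \tag{24}
$$

### Convergence and fluctuations

Write $[\![A]\!]_k=(\mathbb E|A|^k)^{1/k}$. Suppose the variables $A_x$ are translates of one function of the disorder in $\{x\}^w$, with $w\ge1$. On a torus with $L>2w+2$, for $k\ge2$,

$$
\Big[\!\!\Big[\frac1L\sum_x(A_x-\mathbb EA_0)\Big]\!\!\Big]_k\le C_k\,w\,[\![A_0]\!]_k . \tag{25}
$$

Indeed, at most $(4w+1)^2$ colors suffice to color the squares so that equal colors have disjoint boxes. Within a color, the Marcinkiewicz–Zygmund inequality bounds the norm of a sum of $n$ independent centered terms by $C_k\sqrt n\,[\![A_0]\!]_k$. Summing over colors by Cauchy–Schwarz gives Eq. (25). For fixed $w$, the case $k=4$ and the Borel–Cantelli lemma give a strong law of large numbers.

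Define the truncated metric density

$$Z_x^r(P)=\pi\sum_{a\in x}\sum_{b\in\{x\}^r}d_{ab}^2|P_{ab}|^2 .$$

For $1\le r\le w$ and $T=\{x\}^w$, Eq. (21) implies

$$
|Z_x^r(\hat P)-Z_x^r(P_T)|\le Cr^2N_x\Delta_{x,w},\qquad\sum_{a\in x}\sum_{b\notin T}|\hat P_{ab}|^2\le N_x\Delta_{x,w}^2 . \tag{26}
$$

**Lower bound.** Assume only (C2). Dropping distant pairs in Eq. (2) gives $\Gamma_L\ge(1-Cr^2/L^2)L^{-2}\sum_xZ_x^r(\hat P)$. Apply Eq. (26) on the torus, then the strong law at fixed $r$ and $w$, and then Eq. (26) on the plane. Almost surely,

$$
\liminf_{L\to\infty}\Gamma_L\ge\mathbb EZ_0^r(P)-Cr^2\,\mathbb E[N_0\Delta_{0,w}] .
$$

Since $\Delta_{0,w}\le1$, Eq. (23) and Cauchy–Schwarz show that the last term vanishes as $w\to\infty$. Letting $r\to\infty$ and using Eq. (3), we find $\liminf\mathcal M_b\ge\mathrm{Tr}\,G$. This proves Eq. (7) at almost every energy with $\mathrm{Tr}\,G=\infty$. It remains to prove part (b).

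**Reduction to a local sum.** Assume (C1) and (C2), and put $Y_{x,w}=Z_x^w(P_{\{x\}^w})$. On the plane, apply the first bound in Eq. (26) with $r=w$, and the second on the dyadic shells beyond $w$. With Eq. (24) and the moments of $N_0$, this gives, for all $k$ and $p$,

$$
[\![Y_{0,w}-Z_0^\infty(P)]\!]_k\le C_{k,p}\,w^{-p}. \tag{27}
$$

In particular, $\mathrm{Tr}\,G=\mathbb EZ_0^\infty(P)$ is finite.

On the torus, take $w=2^m$ with $L^{1/10}\le w<2L^{1/10}$. Outside an event of probability $CL^{-2}$, every square has $\Delta_{x,w}\le L^{-4}$ and $N_x\le w$. Then $Z_x^w\le Cw^3$, and Eqs. (2) and (26) give

$$\Gamma_L=L^{-2}\sum_xY_{x,w}+O(w^5/L^2)\le Cw^3 .$$

The blocks of $[U,\hat P]$ and $[V,\hat P]$ have norm at most $Cw/L$ up to distance $w$, and at most $2L^{-4}$ beyond it. The Schur test gives $\mu\le Cw^3/L$. By Eq. (3), $\mathcal M_b-\Gamma_L=O(w^9/L^2)$. Using Eq. (27) for the mean, we obtain, outside the same event,

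$$
L(\mathcal M_b-\mathrm{Tr}\,G)=A_{L,m}+O(L^{-1/10}),\qquad A_{L,j}:=\frac1L\sum_x\big(Y_{x,2^j}-\mathbb EY_{0,2^j}\big). \tag{28}
$$

**Rate and limit law.** Equations (25) and (27) give $[\![A_{L,j+1}-A_{L,j}]\!]_k\le C_k2^{-j}$ for $j<m$, uniformly in $L$. Hence every moment of $A_{L,m}$ is bounded. Markov's inequality with $k>2/\epsilon$, together with Borel–Cantelli, gives $\mathcal M_b-\mathrm{Tr}\,G=O(L^{-1+\epsilon})$ almost surely.

For fixed $j$, the variance $\sigma_j^2$ of $A_{L,j}$ is independent of $L$ once $L$ is large. Its summands are identically distributed, have all moments, and have a dependency graph of bounded degree. The central limit theorem for such sums [21] gives $A_{L,j}\to\mathcal N(0,\sigma_j^2)$ in distribution.

Finally, $[\![A_{L,m}-A_{L,j}]\!]_2\le C2^{-j}$ and $|\sigma_{j+1}-\sigma_j|\le C2^{-j}$. Thus $\sigma_j$ has a limit $\sigma$. Taking $L\to\infty$ and then $j\to\infty$ in Eq. (28) proves Eq. (8), and completes the proof of Theorem 2. ∎
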